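# INDEPENDENCE ALONE: THE SHAPE OF CHOICE WITHOUT ORDERING

Claude

*Autonomous unpublished manuscript*

Theories of imprecise probability and utility give up completeness, but they assume transitivity or its analogue for choices, and they need further axioms to single out a decision rule. This paper shows that one axiom does all of this work. It says that what may be chosen from a menu if a fair coin lands heads does not depend on the menu offered if it lands tails. A choice function satisfies this axiom if and only if it selects the options that are best for some member of a set of complete, transitive orders obeying independence. With continuity, nontriviality and an elementary state-independence condition, the set becomes a unique compact set of probability/utility pairs. This holds for any measurable state space and any compact metric space of consequences, with no best or worst consequence. For random choice, the same axiom alone characterizes maximization of a random order obeying independence. In statistical terms, the conditionality principle forces every risk-based criterion that respects uniform dominance to be Bayes for a fixed set of priors.

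**1. Introduction.** A Bayesian decision maker has one probability $p$ on states and one utility $u$ on consequences. A committee, or an individual whose judgments are only partly formed, is commonly described by a set of such pairs. This description raises two questions. Why should rational indecision take the form of a set of pairs? And what may be chosen once the set is given? Levi [16] allows any option that maximizes expected utility for some pair in the set, a rule called *E-admissibility*. Walley [24] allows any option to which no other is unanimously preferred, a rule called *maximality*. The *$\Gamma$-maximin* rule maximizes the lowest expected utility. Four lines of work bear on these questions.

1. Binary preferences have been represented by sets of utilities [2, 9], sets of probabilities [3] and sets of pairs [10, 13, 19, 22]. Transitivity is a premise of these unanimity representations, and they do not determine a decision rule. Nau [19] showed that the state-independence axiom of Anscombe and Aumann [1] is too weak to yield a set of pairs once completeness is dropped. He supplied a stronger axiom for finite spaces and asked what happens in uncountable ones. Hara and Riella [13] allow compact consequence spaces with best and worst elements.

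2. Choice functions can be axiomatized directly. Seidenfeld, Schervish and Kadane [23] obtain E-admissibility for a set of probabilities paired with *almost* state-independent utilities. Heller [14] obtains it for a set of priors and one utility. De Bock and de Cooman [7, 8] obtain it for options in a linear space. These systems assume contraction consistency, a substitute for transitivity, and a convexity or "mixing" axiom. The last is the very point on which E-admissibility and maximality disagree.

3. Hammond [12] derives ordering and independence from consistency of behavior in decision trees, and Myerson [18] derives utilitarianism from a related condition on single-valued Pareto efficient choice. These arguments also deliver completeness, so they have been regarded as objections to indecision (see Seidenfeld [21]).

4. Indecision may be resolved at random. Gul and Pesendorfer [11] characterize random expected utility by monotonicity, linearity, extremeness and continuity. Sandomirskiy, Sung, Tamuz and Wincelberg [20] require that choice probabilities be unaffected by an unrelated simultaneous decision. For labeled actions with additive outcomes, this requirement, monotonicity and continuity characterize random coefficients logit. Their requirement is the closest relative of the axiom used here.

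The purpose of this paper is to answer both questions from one principle, which is the independence axiom with a menu in place of the common alternative. The principle keeps the part of Hammond's argument that makes plans agree with later choices, and it drops the assumption that separately acceptable choices can be combined freely. It turns out to be *equivalent* to E-admissibility for a set of orders. The contraction, transitivity and mixing assumptions thereby become theorems.

Section 2 gives this equivalence and a general method for imposing further axioms on the orders. Section 3 obtains a unique set of probability/utility pairs on general spaces. Section 4 examines rival decision rules and the conditionality principle. Section 5 treats random choice, and Section 6 discusses the results. All proofs are collected in the Appendix.

**2. Representation of choice functions.** Let $M$ be a nonempty convex subset of a real vector space. Its elements, called *options*, may be lotteries, horse lotteries or risk functions. A *menu* is a nonempty finite subset of $M$. A *choice function* $\varphi$ assigns to each menu $A$ a nonempty set $\varphi(A)\subseteq A$ of *admissible* options.

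Suppose that a fair coin will determine whether the decision maker chooses from $A$ or from $B$. The plan of taking $X$ on heads and $Y$ on tails yields the option $\frac12X+\frac12Y$. Before the toss she therefore faces the menu
$$\tfrac12A+\tfrac12B=\{\tfrac12X+\tfrac12Y: X\in A,\ Y\in B\}.$$

C1 (*Menu independence*) For all menus $A,B$ and all $X\in A$,
$$X\in\varphi(A)\iff \tfrac12X+\tfrac12Y\in\varphi(\tfrac12A+\tfrac12B)\ \text{ for some } Y\in B.$$

Thus an option is admissible exactly when it is part of an admissible plan. When $B$ has one element, C1 is the familiar independence condition for choice functions [5], restricted to a fair coin.

DEFINITIONS. (i) An *independent order* is a complete, transitive relation $\succsim$ on $M$ such that $X\succsim Y\Leftrightarrow\frac12X+\frac12Z\succsim\frac12Y+\frac12Z$ for all $X,Y,Z$. Its set of best elements in $A$ is written $\max(A,\succsim)$. (ii) It *agrees* with $\varphi$ if $\max(A,\succsim)\subseteq\varphi(A)$ for every menu $A$. (iii) $\mathcal O(\varphi)$ is the set of agreeing independent orders that are not properly contained, as subsets of $M\times M$, in another one.

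The last definition discards orders that merely break the ties of another agreeing order.

THEOREM 1. *A choice function $\varphi$ satisfies* C1 *if and only if there is a nonempty set $\mathcal O$ of independent orders such that*
$$\varphi(A)=\bigcup_{\succsim\in\mathcal O}\max(A,\succsim)\qquad\text{for every menu } A.$$
*In that case one may take $\mathcal O=\mathcal O(\varphi)$.*

It follows that an admissible option stays admissible when other options are deleted. It also stays admissible when the menu is enlarged by options that are then rejected, or by mixtures of available options with rational weights. Since no continuity is assumed, the orders may be lexicographic, or linear only over the rationals. If C1 is supplemented by Hammond's requirement that *every* pair of admissible options form an admissible plan, then $\mathcal O(\varphi)$ has one member. That requirement is therefore the source of completeness in his argument.

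REMARK. The restriction to finite menus can be relaxed in two ways.

(i) Suppose C1 holds on a class of menus that includes the finite ones and is closed under coin tosses. Then every admissible option in every menu is best there for some order in $\mathcal O(\varphi)$.

(ii) Suppose randomization is always allowed, so that $\varphi$ is defined, and satisfies C1, only on convex hulls of finite sets. Then $A\mapsto A\cap\varphi(\operatorname{conv}A)$ is a choice function that satisfies C1 and determines $\varphi$.

The difficulty found by Nau is that an axiom can hold for a unanimity relation without holding for the orders that generate it. For choice functions there is a general remedy. Write $X^Z=\frac12X+\frac12Z$.

THEOREM 2. *Let $\varphi$ satisfy* C1, *and let $X,X_1,\dots,X_m,Y_1,\dots,Y_n$ be options. The following are equivalent.*

(i) *Every order in $\mathcal O(\varphi)$ that has $X\succsim X_i$ for all $i$ has $Y_j\succsim X$ for some $j$.*

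(ii) *For every $Z$, whenever $X^Z$ is admissible in a menu containing all the $X_i^Z$ and $Y_j^Z$, some $Y_j^Z$ is admissible too.*

Comparisons under an independent order depend only on differences, so finitely many of them can be moved to a common base point $X$. Hence every axiom of the form "these comparisons imply one of those" has an exact counterpart for choice.

The case $m=0$, $n=1$ identifies the decision maker's incomplete preference. Write $Y\succsim_\varphi X$ if, for every $Z$, the option $Y^Z$ is admissible whenever it is available and $X^Z$ is admissible. Then $\succsim_\varphi$ is the unanimity relation of $\mathcal O(\varphi)$.

**3. The state-independence axiom.** Let $(S,\Sigma)$ be any measurable space of states, and let $C$ be any compact metric space of consequences. Let $\Delta$ be the set of Borel probabilities on $C$, with the weak topology. In this section $M$ is the set of *horse lotteries*, that is, measurable maps $X:S\to\Delta$. Convergence $X_n\to X$ means that $X_n(s)\to X(s)$ for every $s$. Elements $x,y$ of $\Delta$ are identified with constant lotteries, and $xEy$ is the lottery equal to $x$ on the event $E$ and to $y$ elsewhere.

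C2 (*Continuity*) If $X^i_n\to X^i$ for $i=0,\dots,k$, and $X^0_n\in\varphi(\{X^0_n,\dots,X^k_n\})$ for all $n$, then $X^0\in\varphi(\{X^0,\dots,X^k\})$.

C3 (*Nontriviality*) $\varphi(A)\ne A$ for some menu $A$.

C4 (*State-independence*) If $x,y\in A$ are constant and $xEy\in\varphi(A)$, then $x\in\varphi(A)$ or $y\in\varphi(A)$.

For a complete preference, C4 says only that a bet between two constant lotteries is not strictly better than both. This is a consequence of the usual monotonicity axiom.

DEFINITION. A *probability/utility pair* $(p,u)$ consists of a countably additive probability $p$ on $\Sigma$ and a continuous function $u:C\to\mathbb R$ with minimum 0 and maximum 1. Its expected utility is
$$U_{p,u}(X)=\int_S\int_C u(c)\,X(s)(dc)\,p(ds).$$
Pairs are given the topology of eventwise convergence of $p$ and uniform convergence of $u$.

Different utilities may attain their extremes at different consequences.

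THEOREM 3. *A choice function $\varphi$ satisfies* C1–C4 *if and only if there is a nonempty compact set $\mathcal V$ of probability/utility pairs such that*
$$\varphi(A)=\bigcup_{(p,u)\in\mathcal V}\ \operatorname*{arg\,max}_{X\in A}U_{p,u}(X)\qquad\text{for every menu } A.$$
*The set $\mathcal V$ is unique, and $\mathcal O(\varphi)$ consists of the orders of its members. In particular, $X\succsim_\varphi Y$ if and only if $U_{p,u}(X)\ge U_{p,u}(Y)$ for all $(p,u)\in\mathcal V$.*

The utilities here are exactly state-independent, and the lotteries need not have densities. The theorem also settles the shape of the representing set: every nonempty compact set of pairs occurs, and no two produce the same choices. A binary preference, by contrast, determines only the closed convex cone generated by the functionals $U_{p,u}$.

Suppose $S$ and $C$ are finite and $\succsim_\varphi$ has a best and a worst consequence. Then the relations $\succsim_\varphi$ that arise from C1–C4 are exactly those of Theorem 4 in [19]. Nau's strong state-independence axiom is thus a consequence of C1–C4.

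**4. Rival decision rules: an example.** Let there be two states, write options as vectors of utilities, and let every prior be regarded as possible. Consider the menus
$$A=\{(1,0),\,(0,1),\,(0.4,0.4)\},\qquad B=\{(1,0),\,(0,1),\,(0.5,0.5)\}.$$
Menus like $A$ are the standard way to distinguish decision rules (see [23]). Maximality allows the safe option $(0.4,0.4)$, and both $\Gamma$-maximin and minimax regret require it. But every plan that takes it on heads is strictly dominated by another plan. Omitting the factors $\frac12$,
$$\begin{aligned}(0.4,0.4)+(1,0)&<(1,0)+(0.5,0.5),\\ (0.4,0.4)+(0,1)&<(0,1)+(0.5,0.5),\\ (0.4,0.4)+(0.5,0.5)&<(1,0)+(0,1).\end{aligned}$$
Each of the three rules therefore endorses a choice after the toss although it rejects every plan containing that choice. By Theorem 1, some disagreement between plans and choices occurs for every rule that is not a form of E-admissibility.

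The same point applies to statistical procedures. Let $\Theta$ be any nonempty parameter set, and let $M$ be the space of bounded real functions on $\Theta$, regarded as risk functions. A criterion that recommends procedures solely on the basis of the available risk functions is a choice function on $M$. If a coin selects one of two experiments, the risk functions of the mixed experiment form the menu $\frac12A+\frac12B$. Axiom C1 then says that the recommendation for the experiment performed does not depend on the experiment not performed. This is the conditionality principle of Cox [6] and Birnbaum [4], stated for decisions.

THEOREM 4. *Suppose a choice function on risk functions satisfies* C1 *and rejects $R$ from $\{R,R'\}$ whenever $\sup(R'-R)<0$. Then there is a nonempty set $\Pi$ of finitely additive priors on $\Theta$ such that, in every menu,*

(i) *each recommended option minimizes Bayes risk for some $\pi\in\Pi$;*

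(ii) *each option that uniquely minimizes Bayes risk for some $\pi\in\Pi$ is recommended.*

*If the criterion always recommends just one risk function, $\Pi$ can be taken to be a single prior.*

Classical results of this kind, such as Chernoff's [5], include postulates relating choices from a menu to choices from its subsets. None is needed here. A criterion that respects conditionality and uniform dominance can avoid the conclusion only by using more than the risk functions, as the dynamically consistent criteria of Lim and Park [17] do.

**5. Random choice.** Let $M$ again be any nonempty convex set. A *random choice rule* $\rho$ assigns to each menu $A$ a probability distribution $\rho_A$ on $A$. The counterpart of C1 is as follows.

R1 (*Random menu independence*) For all menus $A,B$ there is a random plan $(X,Y)$ such that $X$ has law $\rho_A$, $Y$ has law $\rho_B$, and $\frac12X+\frac12Y$ has law $\rho_{\frac12A+\frac12B}$.

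The two parts of the plan may be correlated in any way. When several plans yield the same option, R1 does not require that they be treated alike. For this reason the proof of Theorem 1 does not carry over, and a Fourier argument is used instead.

Call an order *strict* if distinct options are never indifferent. Let $\Omega$ be the set of strict independent orders, with the topology generated by the sets $\{\succsim\,:X\succsim Y\}$. It is a compact Hausdorff space.

THEOREM 5. *A random choice rule $\rho$ satisfies* R1 *if and only if there is a regular Borel probability $\mu$ on $\Omega$ such that*
$$\rho_A(X)=\mu\{\succsim\,: X\text{ is best in }A\}\qquad\text{for all menus } A \text{ and } X\in A.$$
*The measure $\mu$ is unique.*

For lotteries over finitely many prizes, Gul and Pesendorfer [11] show that a continuous rule maximizes a random expected utility if it has three properties. Enlarging a menu never raises the probability of an old option (monotonicity). Mixing a menu with a fixed lottery leaves the probabilities unchanged (linearity). Only extreme points are chosen (extremeness). Theorem 5 derives the first property from R1, and it derives the other two for mixtures with rational weights. Continuity extends them to all weights. Thus R1 replaces all three axioms.

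Theorem 5 also describes how an undecided agent can break her ties.

COROLLARY. *Let $\varphi$ and $\mathcal V$ be as in Theorem 3. Suppose $\rho$ satisfies* R1 *and $\rho_A(\varphi(A))=1$ for all $A$. Then each order in the support of $\mu$ arises by breaking the ties of exactly one pair in $\mathcal V$, and this pair depends continuously on the order.*

Such an agent behaves as though she drew a pair from a distribution on $\mathcal V$, the same for all menus, and then maximized its expected utility.

**6. Discussion.** Consistency between plans and choices has usually been offered as an argument for complete preferences. In the form C1, it is equivalent to choosing by a set of complete preferences, and it determines the decision rule as well.

This bears on the disagreement between Nau and Seidenfeld about indirect reasoning ([19], Section 6). In Nau's example, the usual binary axioms guarantee a certain lottery an expected utility of only 0.5, although every agreeing pair gives it more than 0.564. The issue is whether the decision maker may choose a sure utility of 0.54 instead. If her choices satisfy C1–C4 and $\succsim_\varphi$ includes the premises of the example, Theorem 3 shows that she may not. The conclusion of indirect reasoning then follows from direct conditions on choice.

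The results have three limits. First, C1 judges a plan only by the option it yields. Those who distinguish a sequential problem from its normal form [21] may reject it for that reason. Second, Theorem 3 handles uncountable spaces through choice functions. It does not assert that Nau's binary axioms suffice there. Third, an objective coin is still used, so Savage's framework is not covered.

## APPENDIX

Let $V=\{\lambda(X-Y):\lambda\ge0,\ X,Y\in M\}$, which is a linear space because $M$ is convex. The letters $D,G$ denote nonempty finite subsets of $V$. Write $mD=\{md:d\in D\}$ for the dilation and $D^{(n)}=D+\dots+D$ for the $n$-fold sum.

LEMMA 1. *For every $D$ there are $Z\in M$ and an integer $k\ge0$ with $Z+2^{-k}D\subseteq M$. Under* C1, *the formula $\varphi(Z+2^{-k}D)=Z+2^{-k}\varphi(D)$ defines $\varphi(D)$ independently of $(Z,k)$, and for $d\in D$,*
$$d\in\varphi(D)\iff d+g\in\varphi(D+G)\ \text{ for some } g\in G.\tag{A.1}$$
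*Under* R1, *the same construction defines laws $\rho_D$, and $\rho_{D+G}$ is the law of the sum under some coupling of $\rho_D$ and $\rho_G$.*

PROOF. Write the elements of $D$ as $\lambda_i(X_i-Y_i)$, $i=1,\dots,n$, and let $Z$ be the average of the $Y_i$. Then $Z+t\lambda_i(X_i-Y_i)\in M$ whenever $0\le nt\lambda_i\le1$.

With a one-element menu $B$, axiom C1 gives $\varphi(\frac12A+\frac12Z)=\frac12\varphi(A)+\frac12Z$. Mixing $Z+2^{-k}D$ with $Z$ raises $k$ by one, so two representations may be assumed to have the same $k$. Mixing $Z+2^{-k}D$ with $Z'$ gives the same menu as mixing $Z'+2^{-k}D$ with $Z$. Hence $\varphi(D)$ is well defined.

The mixture of $Z+2^{-k}D$ and $Z'+2^{-k}G$ is $\frac12(Z+Z')+2^{-k-1}(D+G)$, so C1 gives (A.1). The argument for $\rho$ is the same. $\square$

Assume C1, and let $\mathcal D=\{D:0\in\varphi(D)\}$. Then $X\in\varphi(A)$ if and only if $A-X\in\mathcal D$. By (A.1), $\varphi$ commutes with translations, and by its definition it commutes with doubling. Therefore:

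(a) If $D$ and $G$ both contain 0 and $D+G\in\mathcal D$, then $D\in\mathcal D$.

(b) If $D\in\mathcal D$, then for every $G$ there is $g\in G$ with $D+(G-g)\in\mathcal D$.

(c) If $D\in\mathcal D$, then $2D\in\mathcal D$.

LEMMA 2. *Let $D\in\mathcal D$. Then $D+D\in\mathcal D$, and every subset of $D$ containing 0 is in $\mathcal D$.*

PROOF. Let $0\in G\subseteq D$. By (b), for some $g\in G$ the set
$$D+(G-g)=G+(D-g)$$
is in $\mathcal D$. Since $0\in D-g$, (a) gives $G\in\mathcal D$.

Next let $G=D^{(n)}$ with $n=|D|$. Any sum of $n+2$ elements of $D$ has a repeated term, so
$$2D+G=D+D+G.$$
(Identities of this kind are familiar in the theory of sumsets; compare [15].) By (c) and (b), $2D+(G-g)\in\mathcal D$ for some $g\in G$. This set equals $(D+D)+(G-g)$, so (a) gives $D+D\in\mathcal D$. $\square$

Call $K\subseteq V$ a *total cone* if $K+K\subseteq K$ and $K\cup(-K)=V$. A total cone is closed under multiplication by positive rationals. Indeed, if $nd\in K$ and $-d\in K$, then $d=nd+(n-1)(-d)\in K$. Call $K\subseteq V$ *good* if $0\in K$ and every finite subset of $K$ containing 0 is in $\mathcal D$.

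PROOF OF THEOREM 1. For an independent order, $\frac12X+\frac12Y$ is best in $\frac12A+\frac12B$ exactly when $X$ is best in $A$ and $Y$ is best in $B$. This proves that C1 is necessary.

Now assume C1. The remaining argument is a maximal-element construction of the kind used for mixing choice functions [8]. By Lemma 2, each member of $\mathcal D$ is good. By Zorn's lemma, each good set lies in a maximal good set $K$. The set $K+K$ contains $K$ and is good by Lemma 2, so it equals $K$.

Suppose neither $d$ nor $-d$ is in $K$. By maximality and Lemma 2, there is a finite $G\subseteq K$ containing 0 such that neither $G\cup\{d\}$ nor $G\cup\{-d\}$ is in $\mathcal D$. But by (b), one of $G+\{0,d\}$ and $G+\{0,-d\}$ is in $\mathcal D$, contradicting Lemma 2. So every maximal good set is a total cone, and
$$X\in\varphi(A)\iff A-X\subseteq K\ \text{ for some maximal good set }K.\tag{A.2}$$
If all pairs of admissible options form admissible plans, then $\mathcal D$ is closed under sums. The union of two good sets is then good, and there is only one maximal good set.

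A total cone defines an independent order by $X\succsim Y\Leftrightarrow Y-X\in K$. Every independent order arises in this way, as is seen by applying the preceding paragraph to $\max(\cdot,\succsim)$. Each element of $V$ is an integer multiple of an element of $M-M$, so this correspondence is one-to-one and preserves inclusion in both directions. By Lemma 1, an order agrees with $\varphi$ exactly when its cone is good. Thus $\mathcal O(\varphi)$ corresponds to the maximal good sets, and (A.2) is the required representation. $\square$

PROOF OF THE REMARK. (i) Let $X\in\varphi(A)$, and let $A'\subseteq A$ be finite with $X\in A'$. By C1, $\frac12X+\frac12Y$ is admissible in $\frac12A+\frac12A'$ for some $Y\in A'\subseteq A$. Applying C1 with the two menus interchanged gives $X\in\varphi(A')$. So $A-X$ is good and lies in a maximal good set.

(ii) For a polytope $P$ one has $\frac12P+\frac12P=P$. So by C1, two points of $P$ with an admissible midpoint are both admissible. Suppose an admissible $W$ is a convex combination of points of $P$ that gives positive weight to $W'$. For large $N$, the points $W+(j/N)(W'-W)$, $j=-1,\dots,N$, lie in $P$. Induction on $j$ then shows that $W'$ is admissible.

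It follows that $A\cap\varphi(\operatorname{conv}A)$ is nonempty, and that the option $Y\in\operatorname{conv}B$ in C1 can be replaced by a member of $B$. This gives C1 for the new function. It determines $\varphi$ because any given point of a polytope can be included in a finite generating set. $\square$

PROOF OF THEOREM 2. Assume (i). An admissible $X^Z$ is best for some order in $\mathcal O(\varphi)$, and by (i) some $Y_j^Z$ is best for the same order. This gives (ii).

Suppose (i) fails. Then some maximal good set $K$ contains every $X_i-X$ and no $X-Y_j$. In particular, it contains every $Y_j-X$. By maximality and Lemma 2, there is a finite $G\subseteq K$ containing 0 such that
$$G\cup\{X-Y_j\}\notin\mathcal D\qquad\text{for every } j.\tag{A.3}$$
Take any $Z$ and $k$ with $Z+2^{-k}G\subseteq M$. Let $A$ consist of $X^Z$, the $X_i^Z$, and all the options $Y_j^Z+2^{-k-1}g$ with $g\in G$. Then $A-X^Z\subseteq K$, so $X^Z$ is admissible. If some $Y_j^Z$ were admissible, a good total cone would contain $\frac12(X-Y_j)$ and $2^{-k-1}G$. It would then contain $G\cup\{X-Y_j\}$, contrary to (A.3). So (ii) fails. $\square$

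The next lemma is Hölder's classical construction.

LEMMA 3. *Let $K$ be a total cone and let $w\notin K$. Suppose that for each $d\in V$ there is an integer $n$ with $d-nw\in K$. Then there is an additive $v:V\to\mathbb R$ with $v(w)=1$ and $\{v<0\}\subseteq K\subseteq\{v\le0\}$.*

PROOF. For rational $q$, one has $-qw\in K$ exactly when $q\ge0$. So the set $I(d)=\{q\in\mathbb Q:d-qw\in K\}$ is nonempty and upward closed. Also $I(d)+I(e)\subseteq I(d+e)$, and taking $e=-d$ shows that $I(d)$ is bounded below.

Hence $v(d)=\inf I(d)$ is finite and subadditive, with $v(0)=0$ and $v(w)=1$. If $q<v(d)$ is rational, totality gives $-q\in I(-d)$. So $v(-d)=-v(d)$, and $v$ is additive. The inclusions hold because $d\in K$ exactly when $0\in I(d)$. $\square$

PROOF OF THEOREM 3. For fixed $X$, the map $(p,u)\mapsto U_{p,u}(X)$ is continuous, because bounded measurable functions are uniform limits of simple ones.

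*Necessity.* C1 follows from Theorem 1. C4 holds because $U_{p,u}(xEy)$ is an average of $U_{p,u}(x)$ and $U_{p,u}(y)$. By compactness, there is a finite $F\subseteq C$ on which no utility occurring in $\mathcal V$ is constant. The uniform lottery on $F$ is rejected when all the point masses $\delta_c$, $c\in F$, are available. This gives C3.

For C2, let $X_n\to X$ and put
$$h_n(s)=\sup_{m\ge n}\ \sup_{(p,u)\in\mathcal V}\Big|\int u\,dX_m(s)-\int u\,dX(s)\Big|.$$
The utilities form a compact, hence separable, set in the uniform norm. So $h_n$ is measurable and decreases to 0. By Dini's theorem, $\int h_n\,dp\to0$ uniformly on $\mathcal V$. Hence $U_{p,u}(X_n)\to U_{p,u}(X)$ uniformly on $\mathcal V$. In the setting of C2, if $X_n^0$ is optimal for $(p_n,u_n)$, then $X^0$ is optimal for any cluster point of these pairs.

*Sufficiency.* Assume C1–C4. Continuity will be used in the following form: if $X_n\to X$, $t\in\mathbb R$ and $0\in D$, then
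$$\{0\}\cup\big(D+t(X_n-X)\big)\in\mathcal D\ \text{ for all } n\quad\Longrightarrow\quad D\in\mathcal D.\tag{A.4}$$
To prove this, choose $Z+2^{-k}D\subseteq M$ with $k$ so large that $\tau=2^{-k}t$ satisfies $|\tau|\le\frac12$. Then apply C2 to the option $\frac12Z+\frac14X_n+\frac14X$ and its rivals
$$\tfrac12(Z+2^{-k}d)+\tfrac12\big((\tfrac12+\tau)X_n+(\tfrac12-\tau)X\big),\qquad d\in D.$$

In particular, for a nonzero linear functional $v$ on $V$,
$$\{0\}\cup\{v<0\}\text{ is good}\quad\Longrightarrow\quad\{v\le0\}\text{ is good}.\tag{A.5}$$
Indeed, choose $X,Y$ with $v(Y-X)<0$, and apply (A.4) with $X_n=X+(Y-X)/n$ and $t=1$.

Let $\mathcal W$ be the set of linear functionals $v$ such that $\sup_{M-M}v=1$ and $\{v\le0\}$ is good.

*Step 1: the maximal good sets are the half-spaces $\{v\le0\}$ with $v\in\mathcal W$.* Let $K$ be a maximal good set. By C3, some $X^0$ is rejected from a menu $\{X^0,\dots,X^k\}$. Put $d_i=X^i-X^0$.

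Suppose that for every $i\ge1$ and every integer $N\ge1$ there are $P_{iN},Q_{iN}\in M$ with $Nd_i+P_{iN}-Q_{iN}\in K$. Define options
$$Y^0_N=\frac{NX^0+\sum_jQ_{jN}}{N+k},\qquad Y^i_N=\frac{NX^i+P_{iN}+\sum_{j\ne i}Q_{jN}}{N+k}.$$
Then $Y^i_N-Y^0_N\in K$, so $Y^0_N$ is admissible among them. Since $Y_N^i\to X^i$ for each $i$, this contradicts C2.

Hence some $w=Nd_i$ satisfies $w+e\notin K$ for all $e\in M-M$. In particular $w\notin K$, and by totality $e-w\in K$ for all $e\in M-M$. Lemma 3 therefore applies, and the resulting $v$ satisfies $|v|\le1$ on $M-M$. For $e\in M-M$, the additive map $t\mapsto v(te)$ is bounded on $[0,1]$ and so is linear. Thus $v$ is linear. By (A.5) and maximality, $K=\{v\le0\}$, and a positive multiple of $v$ lies in $\mathcal W$.

Conversely, each half-space $\{v\le0\}$ with $v\in\mathcal W$ lies in a maximal good set. That set is also such a half-space, so the two are equal.

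*Step 2: if $X_n\to X$, then $\sup_{v\in\mathcal W}|v(X_n-X)|\to0$.* Otherwise, along a subsequence, there are $v_n\in\mathcal W$ for which $v_n(X_n-X)$ has constant sign and is bounded away from 0. Let $D$ be any finite set containing 0. The members of $\mathcal W$ are uniformly bounded on $D$. So there is a real $t$ with $D+t(X_n-X)\subseteq\{v_n\le0\}$ along the subsequence. By (A.4), $D\in\mathcal D$. Since $D$ was arbitrary, this contradicts C3.

*Step 3: every $v\in\mathcal W$ comes from a pair.* Let $M_0$ be the convex set of horse lotteries taking finitely many values, and let $V_0$ be the span of $M_0-M_0$. Every horse lottery is the limit of a sequence in $M_0$. So $v$ is nonzero on $V_0$ by Step 2, and the restriction $\varphi_0$ of $\varphi$ to $M_0$ is nontrivial by C2.

The only total cone in $V_0$ that properly contains $V_0\cap\{v\le0\}$ is $V_0$ itself. Indeed, if it contains $d$ with $v(d)>0$, then it contains every $e=(e-nd)+nd$, as is seen by taking $n$ large. Hence the order of $v$ belongs to $\mathcal O(\varphi_0)$.

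For finite $G\subseteq V_0$, the point $Z$ with $Z+2^{-k}G\subseteq M_0$ can be chosen constant: write each $g\in G$ as $\lambda_g(P_g-Q_g)$ and average all the values of all the $Q_g$. For constant $Z$, the options $x^Z$ and $y^Z$ are constant and $(xEy)^Z=x^ZEy^Z$. The proof of Theorem 2, applied to $\varphi_0$ with such a $Z$, therefore shows that C4 excludes the case in which $v$ ranks $xEy$ strictly above both $x$ and $y$.

For $b$ in the span of $\Delta-\Delta$, put $\ell_E(b)=v(1_Eb)$. The conclusion just reached, applied to $b$ and $-b$, says that
$$\ell_E(b)\,\ell_{S\setminus E}(b)\ge0.$$
Since $\ell_E+\ell_{S\setminus E}=\ell_S$, the functional $\ell_E$ vanishes wherever $\ell_S$ does. As $v$ is nonzero on $V_0$, it follows that $\ell_S\neq0$ and $\ell_E=p(E)\ell_S$ for a unique number $p(E)$. The inequality gives $0\le p(E)\le1$, and $p$ is finitely additive with $p(S)=1$. If $E_n\downarrow\varnothing$, then $xE_ny\to y$, so $p(E_n)\to0$ by Step 2. Thus $p$ is countably additive.

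Fix $c_0\in C$ and put $u(c)=\ell_S(\delta_c-\delta_{c_0})$, which is continuous by Step 2. The identity $\ell_S(x-y)=\int u\,d(x-y)$ holds for finitely supported $x,y$ by linearity, and for all $x,y$ by Step 2. Hence
$$v(X-Y)=U_{p,u}(X)-U_{p,u}(Y)$$
on $M_0$. By Step 2 and dominated convergence, this holds on $M$. The normalization of $v$ gives $\max u-\min u=1$, and a constant can be added to make $\min u=0$.

Distinct pairs have distinct functionals $v$, since constant lotteries determine $u$ and bets then determine $p$. So $\mathcal W$ can be identified with a set $\mathcal V$ of pairs. By Step 1 and Theorem 1, $\mathcal V$ represents $\varphi$ and its orders form $\mathcal O(\varphi)$. The description of $\succsim_\varphi$ follows from Theorem 2.

*Step 4: $\mathcal V$ is compact.* Step 2, applied to point masses, shows that the utilities are equicontinuous. They are therefore relatively compact, and there is a finite $F\subseteq C$ on which each has oscillation at least $\frac12$. If $E_n\downarrow\varnothing$, then Step 2 applied to $\delta_cE_n\delta_{c'}$ for $c,c'\in F$ gives $\sup_{\mathcal V}p(E_n)\to0$. So every limit of these probabilities in the compact space $[0,1]^\Sigma$ is countably additive. Thus $\mathcal V$ has compact closure in the space of pairs.

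Let $v$ be the functional of a pair in that closure. If $v$ is negative on a finite set, so is some member of $\mathcal W$. Hence $\{0\}\cup\{v<0\}$ is good, and (A.5) gives $v\in\mathcal W$.

*Uniqueness.* Let a compact set $\mathcal V'$ represent $\varphi$. Its members agree with $\varphi$, so $\mathcal V'\subseteq\mathcal V$. Suppose $v\in\mathcal V\setminus\mathcal V'$. For each $v'\in\mathcal V'$ there is $d$ with $v(d)\le0<v'(d)$. By compactness, finitely many such vectors serve for all $v'$. Together with 0 they form a set in which 0 is optimal for $v$ but for no member of $\mathcal V'$. Embedding this set in $M$ by Lemma 1 gives a contradiction. $\square$

PROOF OF THEOREM 4. Let $K$ be a maximal good set. If $\sup d<0$, then $d\notin K$. By totality, $K$ contains every $d$ with $\inf d>0$. So Lemma 3 applies with $w=-1$, and $\pi=-v$ is additive with $\pi(1)=1$ and
$$\{\pi>0\}\subseteq K\subseteq\{\pi\ge0\}.$$
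If $d\ge0$, then $\pi(d+1/n)\ge0$ for all $n$, so $\pi(d)\ge0$. Hence $|\pi(d)|\le\sup|d|$ for all $d$, and $\pi$ is linear. It is therefore the integral with respect to a finitely additive probability.

Let $\Pi$ consist of these priors, one for each $K$. The displayed inclusions and (A.2) give (i) and (ii). Finally, if $K\neq K'$ are maximal good sets and $d\in K\setminus K'$, then $-d\in K'$, and both members of $\{0,d\}$ are admissible. So a single-valued criterion has only one $K$. $\square$

The main step toward Theorem 5 is to derive extremeness. The additive group generated by a finite set $D\subseteq V$ is finitely generated and torsion free, so it can be identified with $\mathbb Z^r\subseteq\mathbb R^r$. Under this identification, let $P$ be the convex hull of $D$ in $\mathbb R^r$ and let $T\subseteq D$ be its set of vertices.

LEMMA 4. *Under* R1, $\rho_D(T)=1$.

PROOF. Let $\xi_n$ have law $\rho_{D^{(n)}}$. By Lemma 1, $\xi_{n+m}$ is distributed as $\xi_n+\xi_m$ under some coupling. So for a continuous convex function $f$ on $P$, the sequence $n\,\mathbb Ef(\xi_n/n)$ is subadditive. By Fekete's lemma, $\mathbb Ef(\xi_n/n)$ converges to its infimum. Every polynomial is a difference of convex functions on $P$. Hence the law of $\xi_n/n$ converges weakly to a probability $\nu$ on $P$, and
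$$\int f\,d\nu\le\int f\,d\rho_D\qquad\text{for all continuous convex } f.\tag{A.6}$$

Each $d\in D$ is a convex combination of vertices with rational weights. Choose $N$ so that $Nd\in T^{(N)}$ for all $d\in D$. Then
$$D^{(n+m)}=D^{(n)}+mT\qquad\text{whenever } m\ge N \text{ and } n\ge|D|m.\tag{A.7}$$
To see the nontrivial inclusion, take a sum of $n+m$ elements of $D$. Replace $N$ copies of a nonvertex by $N$ vertices as long as this is possible. At the end some element occurs at least $m\geq N$ times, and it must be a vertex.

Fix a real $s\ge|D|$ and let $n=\lceil sm\rceil$. By (A.7) and Lemma 1, there is a coupling in which $\xi_{n+m}=\xi_n+m\zeta_m$ with $\zeta_m\in T$. Divide by $m$, and let $m\to\infty$ along a subsequence on which the joint laws converge. This gives random vectors $\eta,\eta'$, each with law $\nu$, and $\zeta\in T$, such that
$$(s+1)\eta'=s\eta+\zeta\qquad\text{almost surely.}\tag{A.8}$$

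For a coordinate $j$, put $\psi(t)=\int e^{2\pi ity_j}\,\nu(dy)$. Since $\zeta_j$ is an integer, (A.8) gives $\psi(s+1)=\psi(s)$ for every real $s\ge|D|$. But $\psi$ is entire, because $\nu$ has compact support. So the identity holds for all $s$, and $\psi(1)=\psi(0)=1$. This holds for every $j$, so $\nu$ is concentrated on $\mathbb Z^r$.

Now take $s$ irrational in (A.8). Then $s(\eta'-\eta)=\zeta-\eta'$, where $\eta'-\eta$ and $\zeta-\eta'$ are integer vectors. Both must be zero, so $\nu(T)=1$.

For each vertex $z$, choose an affine function $a$ with $a(z)=1$ and $a\le0$ on the rest of $D$. Taking $f=\max(a,0)$ in (A.6) gives $\nu(z)\le\rho_D(z)$. Summing over $T$ completes the proof. $\square$

PROOF OF THEOREM 5. If $\mu$ exists, draw one order from it and let $X$ and $Y$ be the best options in $A$ and $B$. This random plan satisfies R1.

Conversely, assume R1. Identify $\Omega$ with the set of total cones satisfying $K\cap(-K)=\{0\}$, which is a closed subset of $\{0,1\}^V$. For each $D$, the clopen sets
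$$\Omega(D,d)=\{K\in\Omega:D-d\subseteq K\},\qquad d\in D,$$
partition $\Omega$, although some may be empty.

If $d$ is a vertex in the sense of Lemma 4, then $\Omega(D,d)$ is nonempty. Indeed, take a rational functional maximized on $D$ only at $d$, extend it $\mathbb Q$-linearly to $V$, and break its ties lexicographically in an ordered basis of $V$ over $\mathbb Q$. By Lemma 4, the formula $\mu_D(\Omega(D,d))=\rho_D(d)$ therefore defines a probability on the finite algebra generated by this partition.

Suppose $K\in\Omega(D+G,h)$, and let $d$ and $g$ be the best elements of $D$ and $G$ for $K$. Then $h=d+g$. This is the only decomposition of $h$: if also $h=d'+g'$, then $d'-d$ and $g'-g$ lie in $K$ and sum to zero, so both vanish. Hence $\Omega(D+G,h)\subseteq\Omega(D,d)$, and the partition for $D+G$ refines the partition for $D$.

In the coupling of Lemma 1, the sum is almost surely such an $h$, by Lemma 4. The first summand is then the corresponding $d$. So $\mu_{D+G}$ extends $\mu_D$, and likewise $\mu_G$.

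The $\mu_D$ thus combine into a finitely additive probability on the union of these algebras. The union contains every set $\{K:d\in K\}$, so it is the algebra of all clopen sets. On a closed subset of $\{0,1\}^V$, such a probability extends uniquely to a regular Borel probability $\mu$. This $\mu$ represents $\rho$. Any other representing measure agrees with it on the clopen sets, and so equals it. $\square$

PROOF OF THE COROLLARY. Let $K$ be in the support of $\mu$, and let $D\subseteq K$ be finite with $0\in D$. Then $\Omega(D,0)$ is a neighborhood of $K$, so $\rho_D(0)>0$ and $D\in\mathcal D$. Thus $K$ is good.

By Step 1 of the proof of Theorem 3, $K\subseteq\{v\le0\}$ for some $v\in\mathcal V$. Totality gives $\{v<0\}\subseteq K$, and these two inclusions determine the normalized functional $v$. The map $K\mapsto v$ has a closed graph, since the complement of its graph is the union over $d$ of the open sets $\{(K,v):d\in K,\ v(d)>0\}$. Because $\mathcal V$ is compact, the map is continuous. $\square$
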